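\documentclass[11pt]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\ggc}{\mathrel{{\succ}\!\!{\succ}}}
\newcommand{\scs}{\mathsf{sc}}
\newcommand{\lev}{\mathsf{lev}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\tp}{\mathsf{top}}
\newcommand{\bt}{\mathsf{bot}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{Sharper Bounds on Metric Distortion with Preference Intensities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In a ranking with intensities, an agent writes $a\ggc b$ between consecutive alternatives exactly when her distance to $a$ is at most $\alpha$ times her distance to $b$. Abbaszadeh, Ansarifar, Latifian and Seddighin showed that if every agent uses at most $k$ ordinary comparisons before her first $\ggc$, a deterministic rule achieves metric distortion $2+\max(\alpha,t_k)$ for an explicit sequence $t_k<1$. For small $\alpha$, this guarantee is below $3$ by at most about $(2\alpha/3)^k$, while their lower bound leaves room for $\alpha^{k/2}$. We close this gap for all $\alpha\le1/65$: the optimal distortion is $3-\Theta(\alpha^{\lceil k/2\rceil})$, with absolute constants. For every $\alpha\in(0,1)$, we enlarge their margin below $3$ by a factor exponential in $k$. We also show that the term $2+\alpha$ cannot be improved. The upper bound comes from a symmetric equilibrium of a game played on the worst-case metrics of the alternatives, and a polynomial-time rule attains it.
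\end{abstract}

\section{Introduction}
A voting rule sees the ballots of the agents, but its outcome is judged by their costs. In the metric distortion framework \cite{ABEPS18}, these costs are distances in an unknown metric space. The distortion of a rule is the worst-case ratio between the total cost of its winner and that of the best alternative. With ordinary rankings, the best deterministic distortion is $3$ \cite{ABEPS18,GHS20}.

One way to do better is to ask for slightly more. Kahng, Latifian and Shah \cite{KLS23} let an agent mark each step of her ranking as ordinary ($\succ$) or intense ($\ggc$). Abbaszadeh et al.\ \cite{AALS26} brought this ballot to the metric setting. Under \emph{mandatory} elicitation, a step is intense exactly when the two distances differ by a factor of at least $1/\alpha$, so an ordinary step also carries information. Their main theorem gives distortion $2+\max(\alpha,t_k)$ when the first intense step of each agent comes after at most $k$ ordinary ones.

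Both this guarantee and their lower bound approach $3$ exponentially fast in $k$, but at different rates. In this work, we ask how far below $3$ a rule can really go.

\subsection{Related Work}
The closest work is \cite{AALS26}, and we know of no later improvement of its bounds. Its Positional Scoring Matching rules extend the Plurality Matching rule of Gkatzelis, Halpern and Shah \cite{GHS20}. The case $k=0$ is related to $\alpha$-decisive metrics \cite{AP17}, for which $2+\alpha$ is optimal as the number of alternatives grows \cite{GHS20}. Abramowitz, Anshelevich and Zhu \cite{AAZ19} study a richer ballot that reports a strength threshold for every pair of alternatives.

Several of our ingredients have precedents. Munagala and Wang \cite{MW19} and Kempe \cite{Kem20} reason from the assumption that every alternative is beaten by another. Playing an agent's favorite against her least favorite alternative is the idea behind Plurality Veto \cite{KK22}. Describing a metric by the distances to the optimum, and integrating over distance thresholds, come from \cite{CR22,CRWW24}. Nearly dominated alternatives are pruned in \cite{CRWW24,CRTW25}. Cheng, Dughmi and Kempe \cite{CDK17} show that distortion close to $3$ can force the agents into two groups. Equilibria also underlie recent randomized rules \cite{CRWW24,CFHRWY26}. Those games are played on ballots, whereas ours is played on metrics and appears only in the analysis.

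\subsection{Our contribution}
Write $\tau=1/\alpha$, and let $D_k(\alpha)$ be the optimal deterministic distortion for the parameter $k$. The margin $1-t_k$ of \cite{AALS26} decays at least as fast as $\lambda^{-k}$, where
\[
\lambda=\tfrac14\Big(3\tau+1+\sqrt{(9\tau-1)(\tau-1)}\Big).
\]
We prove the following.
\begin{itemize}
\item For $\alpha\le1/65$, we have $D_k(\alpha)=3-\Theta(\alpha^{\lceil k/2\rceil})$. Likewise, the optimal distortion over all elections with $m$ alternatives is $3-\Theta(\alpha^{\lfloor m/2\rfloor})$ (Corollary~\ref{cor:tight}).
\item For every $\alpha\in(0,1)$, we obtain a margin of $\mu^{-k}$, up to polynomial factors, with an explicit $\mu<\lambda$ (Theorem~\ref{thm:ub} and Proposition~\ref{prop:compare}). If all agents have their first $\ggc$ in the same position, then $\mu\le\tau^{1.03}$, and no rule can have $\mu<\tau^{1/2}$. In contrast, $\ln\lambda/\ln\tau$ is unbounded as $\alpha\to1$.
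\item For every $k$, we have $D_k(\alpha)\ge2+\alpha$, improving the lower bound $1+2\alpha$ of \cite{AALS26} (Theorem~\ref{thm:lb}). Hence $D_k(\alpha)=2+\alpha$ whenever $t_k\le\alpha$.
\end{itemize}
The table lists the bases of the margins. Smaller is better.
\begin{center}
\begin{tabular}{l|cccc}
$\alpha$ & $\quad0.01\quad$ & $\quad0.1\quad$ & $\quad0.5\quad$ & $\quad0.9\quad$\\\hline
Previous base $\lambda$ & 149.8 & 14.83 & 2.78 & 1.333\\
Our base, all profiles & 10 & 4.31 & 2.34 & 1.327\\
Our base, first $\ggc$ in a common position & 10 & 4.31 & 2.04 & 1.114\\
Best conceivable base $\tau^{1/2}$ & 10 & 3.16 & 1.41 & 1.054
\end{tabular}
\end{center}
We do not determine the optimal base for $\alpha>1/64$. Our constants are also not optimized, so for small $k$ the bound of \cite{AALS26} can be numerically better. The rule we use satisfies both bounds.

\section{Preliminaries}
An election has a set $N$ of agents, a set $A$ of $m$ alternatives, and one ballot per agent. Throughout, $\alpha\in(0,1)$ and $\tau=1/\alpha$. The symbols $\Pr$ and $\E$ refer to a uniformly random agent $i$, and the \emph{mass} of a set of agents is its probability.

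\paragraph{Preference Elicitation.}
Agent $i$ submits a ranking $\pi_i(1),\dots,\pi_i(m)$ with $\succ$ or $\ggc$ between consecutive alternatives. We write $\rank_i(c)$ for the position of $c$. We write $c\succ_ic'$ if she ranks $c$ above $c'$, whatever the intensities, and $c\succeq_ic'$ to allow $c=c'$.

Her \emph{top block} $T_i$ is the set of alternatives before her first $\ggc$, or $A$ if there is none. In the language of \cite{AALS26}, a profile is \emph{moderate-up-to-$k$} if $|T_i|=k+1$ for all $i$, and $\ell_{\max}=\max_i|T_i|-1$.

\paragraph{Interpretation of the Intensities.}
Agents and alternatives lie in a metric space $d$, in which distinct points may be at distance zero. We call $d$ \emph{consistent} with the ballots if, whenever $c'$ immediately follows $c$ on the ballot of $i$,
\[
\alpha\,d(i,c')<d(i,c)\le d(i,c')\ \text{ for a step }\succ,\qquad d(i,c)\le\alpha\,d(i,c')\ \text{ for a step }\ggc.
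\]
Distances between agents and alternatives extend to a metric, by shortest paths, provided that
\begin{equation}\label{eq:quad}
d(i,c)\le d(i,c')+d(j,c')+d(j,c)\qquad\text{for all }i\ne j\in N\text{ and }c,c'\in A.
\end{equation}

\paragraph{Metric Distortion.}
Let $\scs_d(a)=\sum_id(i,a)$. The distortion of $a$ is the supremum of $\scs_d(a)/\min_b\scs_d(b)$ over consistent metrics. We let $D_k(\alpha)$ be the least worst-case distortion of a deterministic rule over all elections with $\ell_{\max}\le k$, with any number of agents and alternatives.

\paragraph{Voting Rule.}
We use the instance-optimal rule, as in \cite{GKM17,AFP22}. For each pair $(a,b)$, a linear program maximizes $\scs_d(a)$ subject to $\scs_d(b)\le1$, the triangle inequalities, and the non-strict consistency constraints. Dropping strictness does not change the supremum, since we can mix in a small multiple of a consistent metric. The \emph{LP rule} returns an alternative of minimum distortion. It runs in polynomial time for rational $\alpha$ and does not need to know $k$.

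\section{Bounds on the Distortion}
We first give the lower bound and then turn to our main result.

\subsection{Lower Bound}
\begin{theorem}\label{thm:lb}
For every $k\ge0$, every deterministic rule has distortion at least $\max\big(2+\alpha,\;3-4\alpha^{\lceil k/2\rceil}\big)$ on moderate-up-to-$k$ profiles. For $k\ge1$, the second bound already holds with $m=k+1$.
\end{theorem}

The second term is due to \cite{AALS26}, and we include its short proof. For the first term, we adapt the construction of \cite{GHS20} for decisive metrics. We add chains of alternatives that let an agent's distances grow without revealing another $\ggc$.

\begin{proof}
Fix $\beta\in(1,\tau)$. For the second term, we may assume $k\ge1$. Let $m=k+1$ and $s=\lfloor m/2\rfloor$, and take two agents with opposite rankings and no $\ggc$. One of them, say agent 2, ranks the winner below position $s$. Put $\delta=2/(\beta^s-1)$. Place agent 1 at distance $1$ from every alternative, and agent 2 at distance $\delta\beta^{\min(j-1,s)}$ from her $j$th choice. The latter distances lie in $[\delta,\delta+2]$, so \eqref{eq:quad} holds. The distortion is at least $(3+\delta)/(1+\delta)=3-4/(\beta^s+1)$. Now let $\beta\to\tau$.

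For the first term, take two sides with $n$ agents each. Every agent $i$ owns a set $A_i$ of $k+1$ private alternatives, and each side also owns an ordered chain of $p$ alternatives. Agent $i$ ranks $A_i$ first, followed by her only $\ggc$. She then ranks the other private alternatives of her side, the chain of her side in order, and finally all alternatives of the other side.

By symmetry, assume that the winner belongs to side 1. Put $\delta=(1+\alpha)\beta^{-p}$, with $p$ so large that $\delta\le1$. The following distances are consistent with the ballots.
\begin{itemize}
\item An agent $i$ of side 1 is at distance $\alpha$ from $A_i$ and $1$ from every other alternative.
\item An agent $i$ of side 2 is at distance $\alpha\delta$ from $A_i$, $\delta$ from the other private alternatives of side 2, $\delta\beta^j$ from the $j$th member of her chain, and $1+\alpha$ from the alternatives of side 1.
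\end{itemize}
We check \eqref{eq:quad} in three cases.
\begin{itemize}
\item If $i$ is on side 1, then $d(i,c)\le1\le\max(d(i,c'),d(j,c'))$.
\item If both agents are on side 2, then $d(i,c)\le d(j,c)$ unless $c\in A_j$. In that case, $d(i,c)=\delta\le\max(d(i,c'),d(j,c'))$.
\item If $i$ is on side 2 and $j$ is on side 1, then $d(i,c)\le1+\alpha$. Either $d(i,c')=1+\alpha$, or $d(j,c')=1$ and $d(j,c)\ge\alpha$.
\end{itemize}
The winner costs at least $n-1+n(1+\alpha)$, while a private alternative of side 2 costs at most $n(1+\delta)$. Let $n,p\to\infty$.\qed
\end{proof}

\subsection{Upper Bound}
Define
\[
M=k+1,\qquad J=\max\Big(1,\frac1{\ln\tau}\Big),\qquad\kappa=(1+J)^{1/J}\le2.
\]

\begin{theorem}\label{thm:ub}
There is an absolute constant $C$ such that, for all $\alpha\in(0,1)$ and $k\ge0$, the LP rule has distortion at most $3-\eta$ on every election with $\ell_{\max}\le k$, where
\[
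\eta=\min\left\{\frac{(1-\alpha)^2}{160}\,\alpha^{\lfloor M/2\rfloor},\ \ \Big(\frac{1-\alpha}{2M}\Big)^{C}\kappa^{-M}\alpha^{\lfloor M/3\rfloor}\right\}.
\]
On moderate-up-to-$k$ profiles, $\kappa$ can be replaced by $2^{1/J}$.
\end{theorem}

\begin{corollary}\label{cor:tight}
There is an absolute constant $c_0>0$ such that, for all $\alpha\le1/65$ and $k\ge0$,
\[
3-4\alpha^{\lceil k/2\rceil}\le D_k(\alpha)\le3-c_0\,\alpha^{\lceil k/2\rceil}.
\]
The same bounds, with exponent $\lfloor m/2\rfloor$, hold for the optimal distortion over elections with $m\ge2$ alternatives.
\end{corollary}
\begin{proof}
The second term in $\eta$ is at least $\alpha^{\lfloor M/2\rfloor}$ times $(4M)^{-C}2^{-M}65^{M/6-1/2}$. This factor is bounded away from zero because $65^{1/6}>2$. Apply Theorems~\ref{thm:lb} and~\ref{thm:ub}, taking $k=m-1$ for the last claim.\qed
\end{proof}

We prove Theorem~\ref{thm:ub} by contradiction. Fix an election in which every alternative has distortion above $3-\eta$, and choose a bad metric for each alternative. The argument has four steps.
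\begin{enumerate}
\item We discard alternatives that are nearly Pareto dominated. This costs the factor $\kappa^M$.
\item We average the remaining metrics using an equilibrium. It follows that, on average, a third of some top block lies very close to the optimum.
\item This forces the agents into two camps, and then near-domination essentially disappears.
\item We can now repeat the estimate without the factor $\kappa^M$. It places more than half of the block near the optimum, which the equilibrium forbids.
\end{enumerate}

We treat the two statements of the theorem together, calling them the \emph{general case} and the \emph{equal case}. In the equal case, $\kappa$ stands for $2^{1/J}$. We write $X\lesssim Y$ if $X\le(2M/(1-\alpha))^{C'}Y$ for an absolute constant $C'$ that does not depend on $C$. Set
\[
\eps=\frac1{1000M^2},\qquad\theta=\frac{(1-\alpha)\eps}{200},\qquad K=\frac2{(1-\alpha)\eps},
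\]
and take $C$ large enough that $\eta\le\eps$.

\paragraph{Bad Metrics.}
For each $a\in A$, fix a consistent metric $d^a$ and an alternative $b_a$ with $\scs_{d^a}(a)>(3-\eta)\scs_{d^a}(b_a)$. Scale the metric so that $d^a(a,b_a)=1$, and define
\[
x^a_c=\min(d^a(b_a,c),1),\qquad y^a_i=2d^a(i,b_a),\qquad g^a_i=d^a(i,a)-d^a(i,b_a).
\]
When $a$ is clear, we omit it and write $b$ for $b_a$. The triangle inequality gives $g_i\le1\le g_i+y_i$. Since $(2-\eta)\E\,d(i,b)<\E g_i\le1$, we have $\E\,d(i,b)\le1$, and so
\begin{equation}\label{eq:bad}
\E[y^a_i-g^a_i]\le\eta.
\end{equation}

\begin{lemma}\label{lem:basic}
The following hold for every $a$ and every agent $i$.
\begin{enumerate}
\item[(a)] If $a\succeq_ic$, then $g_i\le x_c$.
\item[(b)] If $c\succeq_ic'$, then $x_c\le x_{c'}+\min(y_i,1)$.
\item[(c)] If $b\notin T_i$, then $x_c\le\frac{1+\alpha}2y_i$ for all $c\in T_i$.
\item[(d)] If $b\in T_i$, $c'\notin T_i$ and $x_{c'}<1$, then $y_i$ and all $x_c$ with $c\in T_i$ are at most $\frac{2\alpha}{1-\alpha}x_{c'}$.
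\item[(e)] If $j\le|T_i|$, then $x_{\pi_i(j)}\le\tau^{j-1}\min(y_i,1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from $d(i,a)\le d(i,c)\le d(i,b)+d(b,c)$ and $g_i\le1$. For the other parts, use $x_c\le1$ and $x_c\le d(i,b)+d(i,c)$, together with the following bounds on $d(i,c)$. In (b), $d(i,c)\le d(i,b)+d(b,c')$. In (c), $d(i,c)\le\alpha\,d(i,b)$. In (d), every $c\in T_i$ has $d(i,c)\le\alpha(d(i,b)+x_{c'})$; applying this first to $c=b$ shows that $d(i,c)\le\frac\alpha{1-\alpha}x_{c'}$ throughout $T_i$. In (e), $d(i,\pi_i(j))\le\tau^{j-1}d(i,\pi_i(1))\le\tau^{j-1}d(i,b)$.\qed
\end{proof}

\paragraph{Discarding Nearly Dominated Alternatives.}
Let $u(c)=\Pr[c\notin T_i]$, and call $c$ \emph{popular} if $u(c)\le\eps$. There are at most $M$ popular alternatives, since $M/(1-\eps)<M+1$.

Let $R=M/J+2$, so that $2\le R\le3M$. Put $\rho_i(c)=\rank_i(c)/J$ for $c\in T_i$, and $\rho_i(c)=R$ otherwise. The \emph{level} of $c$ is
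\[
\lev(c)=\Big\lfloor\frac R{R-1}\,\E\rho_i(c)\Big\rfloor\in\{0,\dots,L\},\qquad\text{where }L=\lfloor M/J\rfloor+4.
\]

\begin{lemma}\label{lem:level}
If $c$ is popular, $x^a_c\le\eps$ and $\Pr[a\succ_ic]\le\eps$, then $\lev(c)<\lev(a)$.
\end{lemma}
\begin{proof}
Put $v_i=1$ if $J=1$, and $v_i=1+(d(i,a)-3d(i,c))/d(a,c)$ if $J>1$. Then $v_i\le2$. By \eqref{eq:bad}, $\E v_i\ge1-(\eta+3\eps)/(1-\eps)\ge1-5\eps$.

We claim that $\rho_i(a)-\rho_i(c)\ge v_i$ whenever $c\in T_i$ and $c\succ_ia$. This is clear if $J=1$ or $a\notin T_i$. Otherwise $d(i,c)>0$, since $d(i,c)=0$ would force $d(i,a)=0$ and $d(a,c)=0$. Let $p=d(i,a)/d(i,c)\ge1$. Since $J=1/\ln\tau$, we have $\rho_i(a)-\rho_i(c)\ge\ln p$. Moreover, $d(a,c)/d(i,c)\in[p-1,p+1]$.
\begin{itemize}
\item If $p\le3$, then $v_i\le2(p-1)/(p+1)\le\ln p$.
\item If $p>3$, then $v_i\le2-2/(p-1)\le\ln p$. Indeed, $\ln p+2/(p-1)$ is minimized at $p=2+\sqrt3$, where it exceeds $2.04$.
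\end{itemize}
The other agents have mass at most $2\eps$ and satisfy $\rho_i(a)-\rho_i(c)\ge v_i-(R+2)$. Therefore $\E[\rho_i(a)-\rho_i(c)]\ge1-(2R+9)\eps\ge1-1/R$.\qed
\end{proof}

In the general case, let $q_j$ be the number of popular alternatives of level $j$. In the equal case, let $q_j=1$. Define $\theta_j=2\gamma\prod_{l<j}(1+q_l)$, where $\gamma>0$ is chosen so that $\theta_L=\theta/2$. Then $\gamma\le\theta/4$, and
\begin{equation}\label{eq:gamma}
\sum_{l<j}q_l\theta_l=\theta_j-2\gamma,\qquad1/\gamma\lesssim\kappa^M.
\end{equation}
To see the second bound in the general case, note that $\prod_{l<L}(1+q_l)\le(1+M/L)^L\le(1+J)^{M/J+4}$ and $J\le1/(1-\alpha)$. In the equal case, the product is $2^L$.

If $\min_cu(c)>\eps/8$, we discard nothing. Otherwise, we discard every $a$ for which some popular $c$ satisfies
\[
\lev(c)<\lev(a)\qquad\text{and}\qquad\Pr[a\succ_ic]<\theta_{\lev(a)},
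\]
and we name one such $c$ the \emph{parent} of $a$. Let $H$ be the set of alternatives that remain. Following parents from any $c$ leads to a \emph{representative} $r(c)\in H$, with $r(c)=c$ for $c\in H$.

\begin{lemma}\label{lem:discard}
\begin{enumerate}
\item[(a)] We have $\Pr[c\succ_ir(c)]\le\theta$ for all $c$, and $\Pr[T_i\cap H=\emptyset]\le\eps/8+\theta$.
\item[(b)] Suppose that $\min_cu(c)\le\eps/8$ and $a\in H$. Every popular $c$ with $\lev(c)<\lev(a)$ satisfies
\[
\Pr[a\succ_ic]\ge\theta_{\lev(a)}\qquad\text{and}\qquad\Pr[c\succ_ir(c)]\le\theta_{\lev(a)}-2\gamma.
\]
In the general case, the second bound even holds for the union of the events $c\succ_ir(c)$ over all such $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
An agent who prefers $c$ to $r(c)$ prefers some member of the chain from $c$ to that member's parent. Levels strictly decrease along a chain, and every member after the first is popular. The popular members of level $l$ account for mass at most $q_l\theta_l$. In the equal case, this is because a chain meets each level at most once. In the general case, it holds for all chains together.

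Part (b) now follows from \eqref{eq:gamma} and the fact that $a$ was kept. For (a), the first member of a chain adds at most $\theta_L$, for a total of at most $2\theta_L=\theta$. Finally, either $H=A$ or some $c$ has $u(c)\le\eps/8$. In the latter case, $T_i$ contains $r(c)$ whenever $c\in T_i$ and $r(c)\succeq_ic$.\qed
\end{proof}

\paragraph{The Game.}
For $a\in H$, let $\delta_a=\min_{c\in H}x^a_c$ and $U_a=\{i:b_a\notin T_i,\ T_i\cap H\ne\emptyset\}$. Call $a$ \emph{exceptional} if $\Pr[a\succ_ib_a]<\eps$ and $U_a$ has mass at least $\eps/8$. Otherwise, call it \emph{ordinary}.

If $a$ is ordinary and $\Pr[a\succ_ib]<\eps$, then Lemma~\ref{lem:discard}(a) gives
\begin{equation}\label{eq:pop}
u(b)\le\eps/2\qquad\text{and}\qquad\min\nolimits_cu(c)\le\eps/8.
\end{equation}
(If the second inequality failed, we would have $H=A$, and $U_a$ would have mass $u(b)>\eps/8$.) In this situation, Lemmas~\ref{lem:level} and~\ref{lem:discard}(b) apply to $c=b$. When $\Pr[a\succ_ib]\ge\eps$, we use Lemma~\ref{lem:discard}(a) instead. Thus every ordinary $a$ satisfies
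\begin{equation}\label{eq:margin}
\Pr[a\succ_ib]-\Pr[b\succ_ir(b)]\ge2\gamma.
\end{equation}

Let $|\cdot|$ denote the length of a set of reals. For ordinary $a$, define
\[
S_a=\{t\in[\delta_a,1):\ \Pr[g_i\le t]\ge\Pr[y_i\le t]+\gamma\},\qquad\phi_a=\delta_a+|S_a|.
\]
For exceptional $a$, let $S_a=\emptyset$, and let $\phi_a$ be a median of $\min(y_i,1)$ over $i\in U_a$. The next lemma says that a small $\phi_a$ forces some agents to be close to $b_a$.

\begin{lemma}\label{lem:near}
For all $a\in H$ and $c\in A$, agents of mass at least $\gamma$ satisfy
\[
r(c)\succeq_ic\qquad\text{and}\qquad\min(y_i,1)\le K(x_c+\phi_a).
\]
In the general case, we may also require $T_i\cap H\ne\emptyset$. In particular, $x_{r(c)}\le x_c+K(x_c+\phi_a)$.
\end{lemma}
\begin{proof}
The last claim follows from the first and Lemma~\ref{lem:basic}(b). If $a$ is exceptional, then members of $U_a$ of mass at least $\eps/16\ge\theta+\gamma$ have $\min(y_i,1)\le\phi_a$, which suffices.

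Let $a$ be ordinary. The agents with $c\succ_ir(c)$ or $T_i\cap H=\emptyset$ have mass at most $\eps/4$. So it is enough to find agents of mass $\eps/2$ with $\min(y_i,1)\le K(x_c+\phi_a)$. In particular, we may assume $x_c+\phi_a<1/K\le\eps$.

The set $S_a$ is a finite union of right-open intervals, so it contains no closed interval of length $|S_a|$. Hence there is $t\notin S_a$ with $\max(x_c,\delta_a)\le t\le x_c+\phi_a$. Let $B=\{c':x_{c'}\le t\}$, which contains $b$ and $c$. By Lemma~\ref{lem:basic}(a),
\begin{equation}\label{eq:unsafe}
\Pr[y_i\le t]>\Pr[a\succ_ic']-\gamma\qquad\text{for every }c'\in B.
\end{equation}
If some $c'\in B$ has $\Pr[a\succ_ic']\ge\eps$, we are done. Otherwise \eqref{eq:pop} holds. If some $c'\in B$ is not popular, then agents of mass at least $\eps/2$ have $b\in T_i$ and $c'\notin T_i$. They satisfy $y_i\le Kt$ by Lemma~\ref{lem:basic}(d), and we are done again.

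In the remaining case, Lemma~\ref{lem:level} shows that all members of $B$ are popular and have lower level than $a$. By \eqref{eq:unsafe} and Lemma~\ref{lem:discard}(b), agents of mass at least $\gamma$ have $y_i\le t$ and $r(c)\succeq_ic$. In the general case, we can require $r(c')\succeq_ic'$ for all $c'\in B$ at once. The first choice of such an agent lies in $B$ by Lemma~\ref{lem:basic}(b). It is therefore its own representative and belongs to $H$.\qed
\end{proof}

Let $\Psi_a(t)=t+|S_a\cap[t,1)|$, which is nondecreasing in $t$, and put $\hat x^a_c=\Psi_a(x^a_c)$. Then
\[
x^a_c\le\hat x^a_c\le\min(1,\,x^a_c+\phi_a).
\]
Consider the symmetric two-player game on $H$ in which playing $c$ against $a$ costs $\hat x^a_c$. Every finite symmetric game has a symmetric mixed equilibrium \cite{Nash51}. So there are a distribution $w$ on $H$ and a number $V$ such that
\begin{equation}\label{eq:nash}
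F(c):=\sum_{a\in H}w_a\hat x^a_c\ge V\quad\text{for all }c\in H,\qquad\text{with equality if }w_c>0.
\end{equation}
For a quantity $v$ indexed by $a\in H$, we write $\|v\|=\sum_aw_a|v^a|$.

Let $\tp_i$ be agent $i$'s favorite in $H$, and let $\bt_i$ be her least favorite in the support of $w$. Define her \emph{slack} by
\begin{align*}
s^a_i&=y^a_i+\delta_a\mathbf1[b_a\succ_ir(b_a)]+|S_a\cap[y^a_i,1)|-\hat x^a_{\tp_i},\\
s_i&=F(\tp_i)-V+\sum_aw_as^a_i.
\end{align*}
Lemma~\ref{lem:basic}(b) gives $x_{\tp_i}\le y_i+\delta_a$, and it gives $x_{\tp_i}\le y_i$ when $r(b)\succeq_ib$. Applying $\Psi_a$ shows that $s^a_i\ge0$. From the definition and Lemma~\ref{lem:basic}(c), we also have
\begin{equation}\label{eq:slack}
s^a_i\ge y^a_i-\hat x^a_{\tp_i}\ge y^a_i-1,\qquad\qquad y^a_i\le\tfrac2{1-\alpha}(s^a_i+\phi_a)\ \text{ for }i\in U_a.
\end{equation}
Finally, define the \emph{gain} of $a$ as
\[
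G_a=\delta_a\big(\Pr[a\succ_ib]-\Pr[b\succ_ir(b)]\big)+\int_{S_a}\big(\Pr[g_i\le t]-\Pr[y_i\le t]\big)\,dt.
\]

\begin{lemma}\label{lem:game}
\begin{enumerate}
\item[(a)] We have $\E s_i\le2\eta$ and $\|\phi\|\le\eta/\gamma$. Ordinary alternatives have $G_a\ge0$, and the sum of $w_aG_a$ over them is at most $\eta$.
\item[(b)] We have $\|y_i\|\le V+s_i$ for every agent $i$, and $V\ge1/2-\eta$.
\item[(c)] Every $W\subseteq H$ satisfies $w(W)\le\eta+2\sum_{a\in W}w_a\E y^a_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $w_a>0$, then $a\succeq_i\bt_i$, so $x^a_{\bt_i}\ge\max(g^a_i,\delta_a)$. Also, $g^a_i\le0$ whenever $a\succ_ib_a$. Applying $\Psi_a$ gives
\[
\hat x^a_{\bt_i}\ge g^a_i+\delta_a\mathbf1[a\succ_ib_a]+|S_a\cap[g^a_i,1)|.
\]
Add the definition of $s^a_i$, average over $a$ and $i$, and use $F(\bt_i)=V$. Together with \eqref{eq:bad}, this yields
\begin{equation}\label{eq:main}
\eta\ge\sum_aw_a\E[y^a_i-g^a_i]\ge\E s_i+\sum_aw_aG_a\ge\tfrac12\E s_i+\sum_aw_a\big(\tfrac12\E s^a_i+G_a\big).
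\end{equation}
We claim that the last bracket is always at least $\gamma\phi_a$. For ordinary $a$, we have $G_a\ge\gamma\phi_a$ by \eqref{eq:margin} and the definition of $S_a$.

For exceptional $a$, every $i\in U_a$ satisfies $\delta_a\le x_{\tp_i}\le\min(y_i,1)$ and $s^a_i\ge\frac{1-\alpha}2y_i$. Hence $\delta_a\le\phi_a$, so $G_a\ge-\theta\phi_a$. Moreover, $\E s^a_i\ge\frac\eps{16}\cdot\frac{1-\alpha}2\phi_a\ge6\theta\phi_a$. This proves the claim, and (a) follows.

The first part of (b) is the average of the first inequality in \eqref{eq:slack}. For the second part, note that $\sum_aw_ag^a_i\le F(\bt_i)=V$ and $g^a_i+y^a_i\ge1$. Thus $2V+s_i\ge1$, and we average over $i$.

For (c), the second expression in \eqref{eq:main} is nonnegative, and by \eqref{eq:bad} the terms outside $W$ contribute at most $\eta$ to it. So $\sum_{a\in W}w_a\E[y^a_i-g^a_i]\ge-\eta$. Now use $2y^a_i\ge1+(y^a_i-g^a_i)$.\qed
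\end{proof}

Call an agent \emph{good} if $T_i\cap H\ne\emptyset$ and $s_i\le4\eta/\gamma$. By Markov's inequality, the second condition fails for mass at most $\gamma/2$. So the good agents have mass at least $1-\eps$. Let $i^*$ be a good agent whose top block is smallest, and put $T=T_{i^*}$.

\begin{lemma}\label{lem:block}
Let $a\in H$, and suppose that some agent $i$ has $|T_i|\ge|T|$ and $\min(y^a_i,1)\le\psi$. Then for every $j\le|T|$, the $j$th smallest value of $x^a$ on $T$ is at most
\[
\tfrac2{1-\alpha}\big(\tau^{j-1}\psi+s^a_{i^*}+\phi_a\big).
\]
Such an agent always exists for $\psi=K\phi_a$.
\end{lemma}
\begin{proof}
We may assume $\tau^{j-1}\psi<1$. By Lemma~\ref{lem:basic}(e), the first $j$ choices of $i$ have $x_c\le\tau^{j-1}\psi$. If they all lie in $T$, we are done. If one of them lies outside $T$ and $b\in T$, apply Lemma~\ref{lem:basic}(d) to $i^*$. If $b\notin T$, then $i^*\in U_a$, and we apply Lemma~\ref{lem:basic}(c) and \eqref{eq:slack}.

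For the last claim, use Lemma~\ref{lem:near} with $c=b$. In the general case, one of the agents it provides is good. In the equal case, all blocks have the same size.\qed
\end{proof}

\paragraph{Two Camps.}
Put $\zeta=\tau^{\lfloor M/3\rfloor}\eta/\gamma$, and call a quantity \emph{negligible} if it is $\lesssim\zeta$. By \eqref{eq:gamma} and the choice of $\eta$, we have $\zeta\lesssim((1-\alpha)/(2M))^C$. Only finitely many estimates follow, so a large enough absolute constant $C$ makes all the negligible quantities below smaller than $1/100$. Note that $\eta$, $\|\phi\|$, and the slack $s_i$ of a good agent are negligible.

\begin{lemma}\label{lem:camps}
The set $Z=\{a\in H:\Pr[a\succ_ib_a]<0.1\}$ has negligible weight $w(Z)$.
\end{lemma}
\begin{proof}
Let $h=\lfloor|T|/3\rfloor+1$. For $a\in H$, let $X_a$ consist of $h$ members of $T$ with the smallest values of $x^a$. Let $z^a$ be the largest of the values $x^a_c$ and $x^a_{r(c)}$ over $c\in X_a$. Lemmas~\ref{lem:near} and~\ref{lem:block} give $z^a\lesssim\tau^{h-1}\phi_a+s^a_{i^*}$, so $\|z\|$ is negligible.

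Call an agent \emph{typical} if she is good and $r(c)\succeq_ic$ for all $c\in T$. Typical agents have mass at least $1-\eps-M\theta\ge0.99$. Let $P_i$ be the set of agent $i$'s $h$ favorite members of $T$.

\smallskip\noindent\emph{Step 1: $P_i$ determines $y_i$.}
Let $i$ be typical and $c\in T$. By \eqref{eq:nash} and Lemma~\ref{lem:game}(b), we have $\sum_aw_a(x^a_{r(c)}-y^a_i)\ge-\|\phi\|-s_i\ge-5\zeta$. Hence
\begin{equation}\label{eq:oneside}
\|x_{r(c)}-y_i\|\le2\|(x_{r(c)}-y_i)^+\|+5\zeta.
\end{equation}
Also, by the definition of $z$, every $P\subseteq T$ satisfies
\begin{equation}\label{eq:meet}
\sum_{a:\,X_a\cap P\ne\emptyset}w_ay^a_i\le\|z\|+\sum_{c\in P}\|x_{r(c)}-y_i\|.
\end{equation}
If $c\in P_i$, then for every $a$, agent $i$ weakly prefers $c$ to some member of $X_a$. By Lemma~\ref{lem:basic}(b), $x^a_{r(c)}\le y^a_i+z^a$. So \eqref{eq:oneside} shows that $\|x_{r(c)}-y_i\|$ is negligible for $c\in P_i$. For typical $i$ and $j$, we obtain three facts.
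\begin{enumerate}
\item[(i)] If $P_i\cap P_j\ne\emptyset$, then $\|y_i-y_j\|$ is negligible.
\item[(ii)] The sum of $w_ay^a_i$ over all $a$ with $X_a\cap P_i\ne\emptyset$ is negligible, by \eqref{eq:meet}.
\item[(iii)] We have $\|y_i\|\ge1/2$ up to a negligible error, since $\|x_{r(c)}\|\ge V-\|\phi\|$.
\end{enumerate}

\noindent\emph{Step 2: no camp is too large.}
We claim that for typical $i$, the typical agents $j$ with $P_j\cap P_i\ne\emptyset$ have mass at most $0.6$. Suppose not, and let $W=\{a:X_a\cap P_i\ne\emptyset\}$.

For each such $j$, the sum $\sum_{a\in W}w_ay^a_j$ is negligible by (i) and (ii). For any other agent $j$, it is at most $w(W)+s_j$ by \eqref{eq:slack}. Lemma~\ref{lem:game}(c) now gives $w(W)\le0.8\,w(W)$ up to a negligible error. So $w(W)$ is negligible.

In particular, some $X_a$ is disjoint from $P_i$, so $|T|\ge2h$. Let $Q$ be the set of agent $i$'s $2h$ favorite members of $T$. For $a\notin W$, the set $X_a$ lies entirely below $P_i$ in her ranking. She therefore weakly prefers every $c\in Q$ to some member of $X_a$. It follows that $\|(x_{r(c)}-y_i)^+\|\le\|z\|+w(W)$ for $c\in Q$.

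Every $X_a$ meets $Q$, because $3h>|T|$. By \eqref{eq:oneside} and \eqref{eq:meet}, $\|y_i\|$ is negligible. This contradicts (iii).

\smallskip\noindent\emph{Step 3: opposite camps.}
Call $(i,j)$ an \emph{opposed pair} if both agents are typical and $P_i\cap P_j=\emptyset$. For such a pair, every $X_a$ meets $P_i\cup P_j$, again because $3h>|T|$. So $\|\min(y_i,y_j)\|$ is negligible by (ii). By \eqref{eq:slack},
\[
y^a_i+y^a_j-1\le\min(y^a_i,y^a_j)+s^a_i+s^a_j.
\]
Thus the positive part of $y_i+y_j-1$ has negligible norm. By (iii), so does its negative part. Hence $\|y_i+y_j-1\|$ is negligible.

\smallskip\noindent\emph{Step 4: the weight of $Z$.}
By Step 2, two independent random agents are opposed with probability at least $0.99\cdot0.39>0.38$. For $a\in Z$, the agents who do not prefer $r(b_a)$ to $a$ have mass at most $0.1+\theta\le0.11$. By averaging, there are an opposed pair $(i,j)$ and a set $Z'\subseteq Z$ in the support of $w$ such that $w(Z')\ge0.16\,w(Z)$ and both agents prefer $r(b_a)$ to $a$ for all $a\in Z'$.

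If $b_a\notin T_i\cup T_j$, then \eqref{eq:slack} gives $y^a_i+y^a_j\lesssim s^a_i+s^a_j+\phi_a$. By Step 3, such alternatives $a$ have negligible total weight. Split the rest of $Z'$ into at most $4M$ classes, according to the alternative $b_a\in T_i\cup T_j$ and to which of $y^a_i$ and $y^a_j$ is smaller.

Consider a class $Y$ with common alternative $b$ and, say, $y^a_i\le y^a_j$. Let $c$ be agent $i$'s least favorite member of $Y$. Both agents prefer $r(b)$ to $c$, so Lemma~\ref{lem:basic}(b) gives
\[
x^a_{r(b)}-x^a_c\le\min(y^a_i,y^a_j)\qquad\text{for all }a\in H.
\]
For $a\in Y$, we can say more. Lemma~\ref{lem:near} gives $x^a_{r(b)}\le K\phi_a$. Since $a\succeq_ic$, we also have $1=x^a_a\le x^a_c+y^a_i$. Hence
\[
x^a_{r(b)}-x^a_c\le\min(y^a_i,y^a_j)+K\phi_a-1\qquad\text{for all }a\in Y.
\]
As $w_c>0$, the equilibrium condition \eqref{eq:nash} yields
\[
0\le F(r(b))-F(c)\le\|\min(y_i,y_j)\|+(K+1)\|\phi\|-w(Y).
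\]
So each class has negligible weight, and therefore so does $Z$.\qed
\end{proof}

We can now complete the argument.

\begin{proof}[of Theorem~\ref{thm:ub}]
Let $a\in H\setminus Z$, and note that $a$ is ordinary. Let $\psi_a$ be the least $t$ with $\Pr[\min(y_i,1)\le t]\ge0.05$. For $0\le t<\psi_a$, we have $\Pr[y_i\le t]<0.05$ and $\Pr[g_i\le t]\ge\Pr[a\succ_ib]\ge0.1$. Thus $[\delta_a,\psi_a)\subseteq S_a$, and $G_a\ge0.05\,\psi_a$. By Lemma~\ref{lem:game}(a),
\begin{equation}\label{eq:psi}
\sum_{a\notin Z}w_a\psi_a\le20\eta.
\end{equation}
Unlike the bound on $\|\phi\|$, this estimate does not lose the factor $1/\gamma$.

The agents with $\min(y_i,1)\le\psi_a$ have mass at least $0.05$. One of them is good, so Lemma~\ref{lem:block} applies with $\psi=\psi_a$. For each $c$, one of them also has $r(c)\succeq_ic$, so $\hat x^a_{r(c)}\le x^a_c+\psi_a+\phi_a$.

Let $h'=\lfloor|T|/2\rfloor+1$. We use these bounds for the $h'$ members of $T$ with the smallest values of $x^a$, and the bound $\hat x\le1$ for the others. Since $\sum_{j\le h'}\tau^{j-1}\le\tau^{\lfloor M/2\rfloor}/(1-\alpha)$, we get
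\[
\sum_{c\in T}\hat x^a_{r(c)}\le|T|-h'+\frac{2\tau^{\lfloor M/2\rfloor}}{(1-\alpha)^2}\psi_a+M\psi_a+\frac{3M}{1-\alpha}\big(s^a_{i^*}+\phi_a\big).
\]
For $a\in Z$, the left side is at most $|T|\le|T|-h'+M$. Now average over $a$, using \eqref{eq:psi} and Lemma~\ref{lem:camps}. Up to a negligible error,
\[
\sum_{c\in T}F(r(c))\le|T|-h'+\frac{40\,\eta\,\tau^{\lfloor M/2\rfloor}}{(1-\alpha)^2}\le\frac{|T|}2-\frac12+\frac14.
\]
On the other hand, \eqref{eq:nash} and Lemma~\ref{lem:game}(b) give $\sum_{c\in T}F(r(c))\ge|T|/2-M\eta$. So $1/4$ is negligible, a contradiction. Hence some alternative has distortion at most $3-\eta$, and so does the winner of the LP rule.\qed
\end{proof}

\section{Comparison with Positional Scoring Matching}
The sequence in the bound $2+\max(\alpha,t_k)$ of \cite{AALS26} is defined by $\omega_1=\frac{1+\alpha}{1+3\alpha}$, $t_1=\frac{1-\alpha}{1+3\alpha}$, and, for $k\ge2$,
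\[
\omega_k=1-\frac{2\alpha}{(1-\alpha)t_{k-1}+2\omega_{k-1}+2\alpha},\qquad t_k=\omega_k+(1-\omega_k)t_{k-1}.
\]
Up to polynomial factors, the margin in Theorem~\ref{thm:ub} is at least $\mu^{-k}$, where $\mu=\max(\tau^{1/2},\kappa\tau^{1/3})$. In the equal case, $\mu\le\tau^{1/3+\ln2}\le\tau^{1.03}$. We now verify that even the general value of $\mu$ is an improvement for every $\alpha$.

\begin{proposition}\label{prop:compare}
For all $\alpha\in(0,1)$ and $k\ge1$, we have $1-t_k\le\frac{4\alpha}{1-\alpha}\lambda^{1-k}$ and $\mu<\lambda$.
\end{proposition}
\begin{proof}
Put $p_0=1/2$ and $p_k=1/(1-t_k)$, so that $1-\omega_k=p_{k-1}/p_k$. Substituting this in the recurrence shows that $a_k=p_k-1$ satisfies
\[
2\alpha a_k=(3+\alpha)a_{k-1}-2a_{k-2},\qquad a_0=-\tfrac12,\qquad a_1=\tfrac{1-\alpha}{4\alpha}.
\]
The characteristic roots are $\lambda$ and $\tau/\lambda$. Hence $a_k-\lambda a_{k-1}=(\tau/\lambda)^{k-1}(a_1-\lambda a_0)>0$. This gives $p_k\ge a_1\lambda^{k-1}$, which is the first claim.

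For the second claim, note that $\lambda\ge(3\tau-1)/2>\tau^{1/2}$. If $\tau\ge e$, then $\kappa\tau^{1/3}=2\tau^{1/3}<(3\tau-1)/2$.

Otherwise, let $v=\ln\tau\in(0,1)$ and write $\lambda=e^{v/2+\sigma}$ with $\sigma>0$. We must show that $v\ln(1+1/v)-v/6<\sigma$. From $\lambda+\tau/\lambda=(3\tau+1)/2$, we get
\[
\cosh\sigma=\tfrac14\big(3e^{v/2}+e^{-v/2}\big)\ge1+\tfrac v4+\tfrac{v^2}8+\tfrac{v^3}{96}.
\]
For $\sigma_0=\sqrt{v/2}\,(1+v/5)$, we have
\[
\cosh\sigma_0\le1+\tfrac{\sigma_0^2}2+1.03\,\tfrac{\sigma_0^4}{24}\le1+\tfrac v4+0.123\,v^2+\tfrac{v^3}{100}.
\]
Therefore $\sigma\ge\sigma_0\ge\sqrt v\,(0.707+0.141v)$.

The function $\ln(1+p^2)-0.69p$ is concave for $p\ge1$, and its maximum there, near $p=2.498$, is below $0.257$. Taking $p=1/\sqrt v$ gives $v\ln(1+1/v)-v/6\le\sqrt v\,(0.69+0.091\sqrt v)$. This is less than $\sigma$, because $0.017+0.141v\ge0.097\sqrt v$ by the AM--GM inequality.\qed
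\end{proof}

\section{Discussion and Future Work}
We determined, up to absolute constants, how far below $3$ mandatory intensities bring the deterministic distortion when $\alpha\le1/65$. We also improved the exponential rate for all other values of $\alpha$.

The main open question is whether the base $\tau^{1/2}$ is achievable for every $\alpha$. The only exponential loss in our proof is the factor $\kappa^M$ in \eqref{eq:gamma}. Replacing it by a subexponential factor would answer the question positively.

Our rule solves linear programs, and the equilibrium only certifies that a good winner exists. It would be interesting to reach the same guarantee with a simple procedure in the style of Plurality Veto. One can also ask how much intensities help randomized rules.

\end{document}
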